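\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ko}{\mathcal K_o^n}
\newcommand{\Po}{\mathcal P_o^n}
\newcommand{\Uo}{\mathcal U_o^n}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}
\title[Ordinal valuations]{Ordinal valuations and a characterization of Orlicz projection and centroid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Leng proved that the Orlicz projection and centroid body operators are not valuations with respect to Orlicz addition. We show that these operators are characterized by the order-theoretic content of the valuation property, which refers to no addition at all. Maps with this weaker property are called ordinal valuations. For $n\ge3$, all $SL(n)$ contravariant and all $SL(n)$ covariant convex body valued ordinal valuations on finite unions of $n$-dimensional polytopes containing the origin are classified. No continuity, measurability or homogeneity is assumed, and the Orlicz function is produced by the axioms. In the $GL(n)$ contravariant case one obtains, on polytopes with the origin in their interiors, exactly the Orlicz projection bodies of Lutwak, Yang, and Zhang, with the value $\infty$ allowed for the Orlicz function.
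\end{abstract}

\subjclass[2020]{52A20, 52B45}
\keywords{Orlicz projection body, Orlicz centroid body, valuation, $SL(n)$ contravariance, $SL(n)$ covariance}
\maketitle

\section{Introduction}

Projection bodies and centroid bodies underlie many of the affine isoperimetric inequalities of the Brunn--Minkowski theory; see Schneider \cite{Sch}. Valuation theory explains why their $L_p$ versions are the right ones. The aim of this paper is to give such an explanation in the Orlicz Brunn--Minkowski theory.

Write $\Ko$ for the compact convex subsets of $\R^n$ that contain the origin $o$, and $\Po$ for the polytopes among them. Volume is denoted by $|K|$ and the support function by $h_K$. Given an addition $\oplus$ on $\Ko$, a map $Z:\Po\to\Ko$ is a \emph{valuation} if
\begin{equation}\label{val}
ZK\oplus ZL=Z(K\cup L)\oplus Z(K\cap L)
\end{equation}
whenever $K\cup L$ is convex. It is \emph{$SL(n)$ contravariant} if $Z(gK)=g^{-t}ZK$, and \emph{$SL(n)$ covariant} if $Z(gK)=gZK$, for all $K$ and all $g\in SL(n)$. We use the same formulas, without a determinant factor, for $GL(n)$. When $\oplus$ is $L_p$ addition, the classifications of Ludwig \cite{Lud}, Haberl \cite{Hab} and Parapatits \cite{Par1,Par2} single out the $L_p$ projection bodies and the $L_p$ moment bodies.

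For a convex function $\psi:\R\to[0,\infty)$ with $\psi(0)=0$ and a convex body $K$ with $o$ in its interior, Lutwak, Yang, and Zhang \cite{LYZ1,LYZ2} defined the \emph{Orlicz projection body} and the \emph{Orlicz centroid body} by
\begin{align}
h_{\Pi_\psi K}(x)&=\inf\Big\{\lambda>0:\int_{S^{n-1}}\psi\Big(\frac{x\cdot u}{\lambda h_K(u)}\Big)\,dV_K(u)\le|K|\Big\},\label{lyz1}\\
h_{\Gamma_\psi K}(x)&=\inf\Big\{\lambda>0:\int_K\psi\Big(\frac{x\cdot y}{\lambda}\Big)\,dy\le|K|\Big\},\label{lyz2}
\end{align}
where $V_K$ is the cone-volume measure, of total mass $|K|$. Orlicz addition was introduced by Gardner, Hug, and Weil \cite{GHW} and by Xi, Jin, and Leng \cite{XJL}. It was natural to expect that \eqref{val} with this addition would characterize \eqref{lyz1} and \eqref{lyz2}, perhaps after a change of normalization. Li and Leng showed that it does not.

\begin{thm}[Li and Leng \cite{LL}]
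Let $n\ge3$, and let $\oplus$ be a commutative Orlicz addition that is not an $L_p$ addition. The only $SL(n)$ contravariant valuation $\Po\to\Ko$ is $P\mapsto\{o\}$. The only $SL(n)$ covariant ones are $P\mapsto cP$ with $c\in\R$.
\end{thm}

Later work has therefore characterized the integrals inside \eqref{lyz1} and \eqref{lyz2}. These are valuations with values in a space of functions.

\begin{thm}[Li \cite{Li1}]
Let $n\ge3$. A map from $\Po$ to the finite convex functions on $\R^n$ is a measurable $SL(n)$ contravariant valuation vanishing on lower dimensional polytopes if and only if it sends $P$ to
\[
x\mapsto\int_{\{h_P>0\}}\psi\big(x\cdot u/h_P(u)\big)\,dV_P(u)
\]
for some convex $\psi:\R\to\R$.
\end{thm}

See \cite{Li2} for the covariant case and \cite{TLL} for a classification without measurability. In these results the additive function is given from the start. To our knowledge, the convex body valued operators have not been characterized by properties of the bodies themselves.

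We obtain such a characterization by removing the addition from \eqref{val}. That equation implies that $ZK\oplus ZL$ depends only on $K\cup L$ and $K\cap L$, that is, on the sum $1_K+1_L$ of indicator functions. So if $K$ and $L$ exchange parts, then in any fixed direction one image can grow only if the other shrinks. We take this as the axiom. Since exchanging parts usually destroys convexity, we work on the class $\Uo$ of nonempty finite unions of $n$-dimensional polytopes from $\Po$.

\begin{defn}
A function $f:\Uo\to\R$ is an \emph{ordinal valuation} if, whenever $1_K+1_L=1_{K'}+1_{L'}$ almost everywhere, the inequality
\begin{equation}\label{ord}
\max\{f(K),f(L)\}\le\min\{f(K'),f(L')\}
\end{equation}
holds only when all four values are equal. A map $Z:\Uo\to\Ko$ is an \emph{ordinal valuation} if $K\mapsto h_{ZK}(x)$ is one for every $x\in\R^n$.
\end{defn}

Throughout, a \emph{simplex} is an $n$-dimensional simplex $T$ with a vertex at $o$. Its \emph{base} is the opposite facet, and $u_T$ is the vector with $u_T\cdot y=1$ on the base. Every $K\in\Uo$ can be dissected into simplices $T_1,\dots,T_k$. The \emph{cone measure} $\sigma_K$ spreads the mass $|T_j|$ uniformly over the base of $T_j$, for each $j$.

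Let $\Phi$ be the set of lower semicontinuous convex functions $\varphi:\R\to(-\infty,\infty]$ that vanish at $0$ and are finite near $0$. Put $\varphi_\pm=\lim_{s\to\infty}\varphi(\pm s)/s$. We need three conditions, in which $t_0$ ranges over the finite endpoints of the interval $\{\varphi<\infty\}$:
\begin{itemize}
\item[(A)] if $\varphi_+$ and $\varphi_-$ are both finite, then both are nonnegative;
\item[(B)] $\varphi(t_0)=\infty$;
\item[(B$'$)] $\int_0^1\varphi(rt_0)(1-r)^{n-2}\,dr=\infty$.
\end{itemize}
All three hold if $\varphi$ is finite and nonnegative, and (B$'$) implies (B).

\begin{thm}\label{contra}
Let $n\ge3$. A map $Z:\Uo\to\Ko$ is an $SL(n)$ contravariant ordinal valuation if and only if
\begin{multline}\label{Pi}
h_{ZK}(x)=\inf\Big\{\lambda>0:\sum_{j}\Big(|T_j|\,\varphi\Big(\frac{x\cdot u_{T_j}}\lambda\Big)+\alpha(|T_j|)\,\frac{x\cdot u_{T_j}}\lambda\Big)\\
\le a+(1-a)|K|\Big\}
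\end{multline}
for all $K$ and $x$. Here $a\in[0,1]$, the function $\varphi\in\Phi$ satisfies {\rm(A)} and {\rm(B)}, and $\alpha:\R\to\R$ is an additive function with $\alpha(1)=0$, which is zero unless $\varphi_+=\varphi_-=\infty$.
\end{thm}

\begin{thm}\label{co}
Let $n\ge3$. A map $Z:\Uo\to\Ko$ is an $SL(n)$ covariant ordinal valuation if and only if
\begin{equation}\label{Ga}
h_{ZK}(x)=\inf\Big\{\lambda>0:\int\varphi\Big(\frac{x\cdot y}\lambda\Big)\,d\sigma_K(y)\le a+(1-a)|K|\Big\}
\end{equation}
for all $K$ and $x$, where $a\in[0,1]$ and $\varphi\in\Phi$ satisfies {\rm(A)} and {\rm(B$'$)}.
\end{thm}

The value $a=0$ gives the normalization of Lutwak, Yang, and Zhang. The value $a=1$ gives the unnormalized Orlicz projection and moment bodies considered in \cite{LL}, and hence the corresponding $L_p$ operators. For $\varphi(t)=c\max\{t-1,0\}$, $c>0$, the polar of $ZK$ in \eqref{Pi} is an illumination body in the sense of Werner \cite{Wer}, provided $K$ is convex with $o$ in its interior. A nonzero $\alpha$ is nonmeasurable; the term containing it comes from the facet vector of Li, Ma, and Wang \cite{LMW}.

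\begin{cor}\label{GL}
Let $n\ge3$. The $GL(n)$ contravariant and the $GL(n)$ covariant ordinal valuations $\Uo\to\Ko$ are the maps \eqref{Pi} and \eqref{Ga}, respectively, with $a=0$ and $\alpha=0$. The restrictions of the contravariant ones to polytopes with $o$ in their interiors are exactly the operators $\Pi_\psi$, where $\psi:\R\to[0,\infty]$ is convex and continuous and $\psi(0)=0$.
\end{cor}

In polar coordinates, \eqref{lyz2} becomes \eqref{Ga} with $a=0$ and $\varphi(t)=n\int_0^1\psi(rt)r^{n-1}dr$. Every finite $\varphi$ arises in this way, from $\psi(t)=\varphi(t)+t\varphi'(t)/n$. Thus the finite $\varphi$ give the operators \eqref{lyz2}, with convexity required only of the radial mean of $\psi$.

The proofs have two main steps. The geometric step shows that the pieces of $K$ can be moved independently by the stabilizer of $x$ without changing $h_{ZK}(x)$. For a valuation this is immediate from additivity. Here it follows because elements of order three cannot act nontrivially on an ordering, and such elements generate the stabilizer. The analytic step builds $\varphi$ from a functional on measures.

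The analytic step is in the spirit of the representation theorems for betweenness preferences and for risk measures with convex level sets \cite{Dek,Web,DBBZ}, and especially of the axiomatizations of Orlicz premia in \cite{BLR,ABL}. Those results concern monotone functionals of probability distributions, so we prove the version we need. Condition \eqref{ord} is a twofold cancellation condition of the kind used in qualitative probability \cite{KPS}. Our proofs use nonconvex members of $\Uo$ in an essential way, and we make no claim about maps defined only on convex polytopes.

\section{Preliminaries and notation}

Let $e_1,\dots,e_n$ be the standard basis, $T^n$ the simplex with vertices $o,e_1,\dots,e_n$, and $\mathbf 1=e_1+\dots+e_n$. For $K\in\Uo$, let $\pos K$ be the closed cone $\{ry:r\ge0,\ y\in K\}$. Two sets \emph{overlap} if they have a common interior point. Members of $\Uo$ overlap exactly when their cones do. We write $A\sqcup B$ for a union of nonoverlapping sets.

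Given finitely many members of $\Uo$, we can dissect $\R^n$ into simplicial cones so that, up to null sets, each member meets each cone in a simplex or not at all. In particular, dissections have common refinements. Hence $\sigma_K$ and the sum in \eqref{Pi} do not depend on the dissection.

Let $f$ be an ordinal valuation and $1_K+1_L=1_{K'}+1_{L'}$ almost everywhere. The definition gives two rules:
\begin{itemize}
\item[(O1)] if three of the four values of $f$ coincide, then all four do;
\item[(O2)] if $f(K)=f(L)$, then this value lies between $f(K')$ and $f(L')$.
\end{itemize}
We mostly apply them to the identity
\begin{equation}\label{swap}
1_{A\sqcup B}+1_{A'\sqcup B'}=1_{A\sqcup B'}+1_{A'\sqcup B}\quad\text{a.e.}
\end{equation}
We also use that an additive function $\R\to\R$ is either linear or has a dense graph.

\begin{pro}\label{suff}
The maps described in Theorems \ref{contra} and \ref{co} are ordinal valuations with the stated equivariance.
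\end{pro}

\begin{proof}
Let $F_K(x)$ be the left side minus the right side of the inequality in \eqref{Pi} or \eqref{Ga}, with $\lambda=1$. Then $F_K$ is lower semicontinuous, convex, and negative near $o$. So the gauge of $\{F_K\le0\}$ is the support function of a body $ZK\in\Ko$. Equivariance is clear.

Let $1_K+1_L=1_{K'}+1_{L'}$ almost everywhere. In each cone of a dissection as above, the pieces of $K',L'$ are those of $K,L$ in some order. Hence
\[
F_K+F_L=F_{K'}+F_{L'}.
\]
Suppose that \eqref{ord} holds for $f=h_{Z(\cdot)}(x)$, and let $\lambda$ be its left side.

First let $\lambda>0$; by scaling, $\lambda=1$. The set $\{F_K<\infty\}$ is open. For \eqref{Pi} this follows from (B). For \eqref{Ga}, suppose that $x\cdot y$ attains its maximum on a base at an endpoint $t_0>0$ of $\{\varphi<\infty\}$. Write the points of the base as $(1-s)v+sz$, with $v$ a maximizing vertex and $z$ in the opposite face. Then $s$ has density $(n-1)s^{n-2}$, and $x\cdot y\ge t_0-Cs$ for some $C>0$. So (B$'$) gives $F_K(x)=\infty$. The same holds at a negative endpoint, and openness follows.

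Consequently $h_{ZK}(x)-1$ has the same sign as $F_K(x)$. Thus $F_K(x),F_L(x)\le0\le F_{K'}(x),F_{L'}(x)$, and all four vanish.

Now let $\lambda=0$. By convexity, $h_{ZK}(x)=0$ if and only if $\lim_{s\to\infty}F_K(sx)/s\le0$. Consider the numbers $x\cdot u_{T_j}$ in the case \eqref{Pi}, and the numbers $x\cdot y$ for $y$ in the bases in the case \eqref{Ga}. By (A) and the condition on $\alpha$, the limit is nonpositive exactly when positive numbers occur only if $\varphi_+\le0$, and negative numbers occur only if $\varphi_-\le0$. This property passes from $K,L$ to $K',L'$.
\end{proof}

\section{A functional inequality}

Let $\mathcal M(X)$ be the set of nonzero finite positive measures with finite support on a set $X$. We study functions $N:\mathcal M(X)\to[0,\infty)$ such that
\begin{equation}\label{N2}
\nu_1+\nu_2=\nu_3+\nu_4\ \Longrightarrow\ \min\{N(\nu_1),N(\nu_2)\}\le\max\{N(\nu_3),N(\nu_4)\}.
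\end{equation}

\begin{lem}\label{mix}
If \eqref{N2} holds, then the value of $N$ at a rational convex combination of measures lies between its smallest and its largest value at these measures.
\end{lem}

\begin{proof}
It suffices to treat two measures. Put $\nu_i=(1-\frac im)\nu+\frac im\nu'$ for $0\le i\le m$. Let $i\le j$ be the first and the last index at which $N$ is maximal. If $0<i$ and $j<m$, then $\nu_i+\nu_j=\nu_{i-1}+\nu_{j+1}$ contradicts \eqref{N2}. So the maximum is attained at an endpoint, and likewise the minimum.
\end{proof}

\begin{lem}\label{rep}
Let $N:\mathcal M(\R)\to[0,\infty)$ satisfy \eqref{N2}, and suppose that
\begin{equation}\label{N1}
(t_1,\dots,t_k)\mapsto N\Big(\sum_jw_j\delta_{t_j}\Big)\quad\text{is sublinear for all }w_1,\dots,w_k>0.
\end{equation}
Then there are $\varphi\in\Phi$, $a\in[0,1]$ and an additive function $\alpha$ with $\alpha(1)=0$ such that
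\begin{equation}\label{repr}
N\Big(\sum_jw_j\delta_{t_j}\Big)\le1\iff\sum_j\big(w_j\varphi(t_j)+\alpha(w_j)t_j\big)\le a+(1-a)\sum_jw_j.
\end{equation}
\end{lem}

\begin{proof}
Replacing two atoms with commensurable masses by one atom at their center of mass does not increase $N$. To see this, split them into atoms of equal mass, permute these cyclically, and use \eqref{N1}. We call this operation \emph{averaging}.

Let $\Sigma$ be the additive semigroup of pairs $\sigma=(\nu,q)$ with $\nu\in\mathcal M(\R)$ and $q>0$ rational. Call $\sigma$ \emph{low} if $N(\nu/q)\le1$, and \emph{high} otherwise. By Lemma \ref{mix}, both classes are closed under addition and under positive rational multiples. Every pair $(m\delta_0,q)$ is low. Put $e=(\delta_0,1)$.

\smallskip
\emph{Step 1: if $\beta$ is high and $\sigma\in\Sigma$, then $\beta+\varepsilon\sigma$ is high for all small rational $\varepsilon>0$.}

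Let $\sigma=(\nu,q)$. For a small rational $\theta>0$, the pair $\sigma'=(\nu',q)$ is low, where $\nu'$ is the image of $\nu$ under $t\mapsto-\theta t$. Adding $(\varepsilon/\theta)\sigma'$ and averaging corresponding atoms, we get
\begin{equation}\label{low}
\beta+\varepsilon\sigma\text{ is low}\ \Longrightarrow\ \beta+\varepsilon(m\delta_0,q')\text{ is low},
\end{equation}
where $m$ and $q'$ depend only on $\sigma$.

Write $\beta=(\nu_0,q_0)$, let $m_0$ be the mass of $\nu_0$, and choose an integer $L$ with $Lm_0>m$ and $Lq_0>q'$. If $\beta+\varepsilon\sigma$ is low, then by \eqref{low} so is $(\nu_0+\varepsilon Lm_0\delta_0,(1+\varepsilon L)q_0)$. Averaging each atom $w\delta_t$ of $\nu_0$ with $\varepsilon Lw\delta_0$ gives $N(\nu_0/q_0)\le1+\varepsilon L$. This is false for small $\varepsilon$.

\smallskip
For high $\sigma$, put
\[
\rho(\sigma)=\sup\{q\in\mathbb Q:\ q>0,\ \sigma+qe\text{ is high}\}\in(0,\infty].
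\]
Then $\sigma+qe$ is high for $q<\rho(\sigma)$ and low for $q>\rho(\sigma)$. Hence $\rho$ is additive on high pairs.

Suppose first that $\rho$ takes no finite value. By \eqref{low} with $\varepsilon=1$, a high pair remains high when any element of $\Sigma$ is added. So whether $(w\delta_t,q)$ is high depends only on $t$. Moreover, $N(\nu)\le1$ if and only if $\nu$ is supported in the closed interval $I=\{t:N(\delta_t)\le1\}$. We then take $\varphi=0$ on $I$, $\varphi=\infty$ off $I$, $\alpha=0$ and $a=0$.

From now on, fix a high $\beta$ with $\rho(\beta)<\infty$.

\smallskip
\emph{Step 2: an additive functional.}
By Step 1 and the additivity of $\rho$, the number
\[
\mu(\sigma)=\rho(\sigma+L\beta)-L\rho(\beta)\in(-\infty,\infty]
\]
is defined for large integers $L$ and does not depend on $L$. The function $\mu$ is additive on $\Sigma$, and $\mu(e)=-1$. On high pairs, $\mu=\rho>0$. If $\sigma$ is low, then $\sigma+L\beta+qe$ is low whenever $L\beta+qe$ is, so $\mu(\sigma)\le0$. Thus $\sigma$ is low if and only if $\mu(\sigma)\le0$.

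The function $(m,q)\mapsto-\mu(m\delta_0,q)$ is finite, nonnegative and additive, and equals $1$ at $(1,1)$. It is therefore $aq+(1-a)m$ for some $a\in[0,1]$. By additivity,
\[
\zeta(t,w)=\mu(w\delta_t,q)+aq+(1-a)w
\]
does not depend on $q$ and is additive in $w>0$. It vanishes for $t=0$ and is finite for small $|t|$. Also
\[
\mu\Big(\sum_jw_j\delta_{t_j},1\Big)=\sum_j\zeta(t_j,w_j)-a-(1-a)\sum_jw_j.
\]

\smallskip
\emph{Step 3: the form of $\zeta$.}
Fix $w$, and let $\sigma_0=p\beta+qe$ with positive rationals $p,q$. By \eqref{N1}, the set of $(s,t)$ for which $(w\delta_s+w\delta_t,1)+\sigma_0$ is low is closed and convex. The numbers $\mu(\sigma_0)=p\rho(\beta)-q$ are dense in $\R$. Hence all sublevel sets of $(s,t)\mapsto\zeta(s,w)+\zeta(t,w)$ are closed and convex. Taking $s=0$ shows that $\zeta(\cdot,w)$ is lower semicontinuous. Comparing $(s,t)$ and $(t,s)$ with their midpoint shows that it is midpoint convex. So it is convex.

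Put $\varphi=\zeta(\cdot,1)\in\Phi$. Since $\zeta>-\infty$ is additive in $w$, the interval $I$ on which $\zeta(\cdot,w)$ is finite does not depend on $w$. For $s,t\in I$ and $0<r<1$, the number
\[
r\zeta(s,w)+(1-r)\zeta(t,w)-\zeta(rs+(1-r)t,w)
\]
is nonnegative and additive in $w$, hence linear in $w$. Thus $\zeta(\cdot,w)-w\varphi$ is affine on $I$. It vanishes at $0$, so it has the form $\alpha(w)t$. Here $\alpha(1)=0$, and $\alpha$ extends to an additive function on $\R$.
\end{proof}

\begin{lem}\label{zero}
In Lemma \ref{rep}, suppose also that $N(\nu)=0$ implies $N(\nu')=0$ for all $\nu'\le\nu$ in $\mathcal M(\{-1,1\})$. Then {\rm(A)} holds, and $\alpha=0$ unless $\varphi_+=\varphi_-=\infty$.
\end{lem}

\begin{proof}
By \eqref{repr}, $N(w\delta_{\pm1})=0$ if and only if $\varphi_\pm w\pm\alpha(w)\le0$. If $\alpha\ne0$ and $\varphi_\pm<\infty$, this additive function has a dense graph. It is then positive at some $w'>0$ and negative at some $w>w'$, contrary to the hypothesis.

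If both $\varphi_\pm$ are finite and, say, $\varphi_-<0$, then $\varphi_+\ge-\varphi_->0$. So $N(\delta_1)>0$, while $N(\delta_1+w\delta_{-1})=0$ for large $w$. This is again a contradiction.
\end{proof}

\section{Rearrangements}

Let $n\ge3$, and let $Z$ be an $SL(n)$ contravariant or covariant ordinal valuation. Fix $x\ne o$ and put $f(K)=h_{ZK}(x)$. Define
\begin{align*}
G&=\{g\in SL(n):gx=x\},&\Lambda&=x^\perp\setminus\{o\}&&\text{(contravariant case)},\\
G&=\{g\in SL(n):g^tx=x\},&\Lambda&=\R^n\setminus\R x&&\text{(covariant case)}.
\end{align*}
Then $f$ is $G$-invariant. Call $A\in\Uo$ \emph{pointed} if there is $\ell\in\Lambda$ with $\ell\cdot y>0$ for all $y\in A\setminus\{o\}$. We then call $\ell$ a \emph{pole} of $A$. The poles of $A$ form an open subset of $\Lambda$.

We say that $K'$ is a \emph{rearrangement} of $K$ if
\[
K=A_1\sqcup\dots\sqcup A_k,\qquad K'=g_1A_1\sqcup\dots\sqcup g_kA_k
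\]
with pointed $A_j$ and $g_j\in G$. This relation is symmetric and transitive. The goal of this section is the following result.

\begin{pro}\label{rearr}
If $K'$ is a rearrangement of $K$, then $f(K')=f(K)$.
\end{pro}

\begin{lem}\label{group}
\begin{itemize}
\item[(i)] $G$ is generated by its elements of order three.
\item[(ii)] Let $A$ be pointed, and let $U$ be an open cone meeting $x^\perp\setminus\{o\}$. Then $gA\subset U\cup\{o\}$ for some $g\in G$. Hence every nonoverlapping union of pointed sets has a rearrangement in $U\cup\{o\}$.
\item[(iii)] Let $B$ be a union of pointed sets with poles $\ell_1,\dots,\ell_r$, and suppose that $x^\perp\not\subset\pos B$. Then there are $v\in x^\perp\setminus\pos B$ and an index $i$ with $\ell_i\cdot v>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $G\cong SL(n-1)\ltimes\R^{n-1}$. The elements of order three generate a normal subgroup. It contains $SL(n-1)$, because proper normal subgroups of $SL(n-1)$ are central. It then contains the commutators $gv-v$, where $g\in SL(n-1)$ and $v\in\R^{n-1}$. These generate $\R^{n-1}$.

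(ii) Take a pole $\ell$ and a unit vector $v\perp x,\ell$. The maps $y\mapsto y+s(\ell\cdot y)v$ lie in $G$, and as $s\to\infty$ they send $A$ into arbitrarily narrow cones about $v$. Compose with a rotation fixing $x$. For several pieces, use disjoint subcones of $U$.

(iii) If $\pos B$ misses the unit sphere of $x^\perp$, take any $v\in x^\perp$ with $\ell_1\cdot v>0$. Otherwise its trace on this connected sphere has a boundary point. Some $\ell_i$ is positive there, and we take $v$ nearby and outside $\pos B$.
\end{proof}

\begin{lem}\label{three}
Let $\gamma\in G$ have order three. If none of $A,\gamma A,\gamma^2A$ overlaps $B$, then $f(\gamma A\sqcup B)=f(A\sqcup B)$.
\end{lem}

\begin{proof}
Put $c_k=f(\gamma^kA\sqcup B)$ for $k$ modulo $3$. The sets $\gamma^kA\sqcup B$ and $\gamma^{k+1}A\sqcup\gamma B$ both have the value $c_k$. Exchanging $B$ and $\gamma B$ gives sets with the values $c_{k-1}$ and $c_{k+1}$. By (O2), each of $c_0,c_1,c_2$ lies between the other two. So they are equal.
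\end{proof}

\begin{lem}\label{pointed}
Proposition \ref{rearr} holds if $K$ and $K'$ are pointed.
\end{lem}

\begin{proof}
By Lemma \ref{group}(ii) and (iii), we may move $K'$ by an element of $G$ so that $K\cap K'=\{o\}$ and $W=K\cup K'$ is pointed.

Choose linear coordinates $y_1,\dots,y_n$ in which $y_1$ and $y_2$ are given by two poles of $W$. In the covariant case, arrange also that $y_3=x\cdot y$. For $s>0$, the map
\[
\omega_s(y_1,\dots,y_n)=(-y_2/s,\ sy_1-y_2,\ y_3,\dots,y_n)
\]
lies in $G$ and has order three. On $\omega_sW\setminus\{o\}$ we have $y_1<0$. So neither $\omega_sW$ nor $\omega_s^{-1}W$ overlaps $W$. For large $s$, the ratio $y_1/y_2$ on $\omega_sW\setminus\{o\}$ ranges over a compact set of negative numbers, and this set tends to $0$ as $s\to\infty$.

Choose $m$ so that every $g_j$ is a product of at most $m$ elements of order three. By the last observation, there are $3m+1$ values of $s$ for which the cones $C_s=\pos\omega_sW$ meet pairwise only at $o$.

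For $g_j=\gamma_p\cdots\gamma_1$, consider the at most $3m$ maps
\begin{equation}\label{maps}
\gamma_i^k\gamma_{i-1}\cdots\gamma_1,\qquad1\le i\le p,\quad k=0,1,2.
\end{equation}
Dissect $A_j$ into at least two pieces, so narrow that the image of each piece under each map \eqref{maps} meets at most one of the sets $C_s\setminus\{o\}$. Now pass from $K$ to $K'$ by moving one piece at a time.

At a typical step, a piece $A$ is replaced by $g_jA$, while the other pieces form a set $B\subset W$. One of the cones $C_s$ meets all images of $A$ under \eqref{maps} only at $o$. Put $B'=\omega_sB$ for this $s$. Applying Lemma \ref{three} first to $\omega_s$ and then to $\gamma_1,\dots,\gamma_p$, we get
\[
f(A\sqcup B)=f(A\sqcup B')=f(g_jA\sqcup B').
\]
By \eqref{swap} and (O1), $f(g_jA\sqcup B)$ has the same value.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rearr}]
By Lemmas \ref{group}(ii) and \ref{pointed}, the rearrangement class of $K$ has pointed members, and $f$ takes a single value $\lambda$ on them. We show that $f(L)=\lambda$ for every $L$ in the class.

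Suppose first that $x^\perp\not\subset\pos L$. Write $L=A_1\sqcup\dots\sqcup A_r$, with poles $\ell_1,\dots,\ell_r$, and use induction on $r$. The case $r=1$ is known. For $r\ge2$, put $A=A_r$ and $B=A_1\sqcup\dots\sqcup A_{r-1}$. Lemma \ref{group}(iii) gives unit vectors $v,v'\in x^\perp$ with
\[
v\notin\pos B,\quad\ell_i\cdot v>0\text{ for some }i<r,\qquad v'\notin\pos A,\quad\ell_r\cdot v'>0.
\]
These conditions are open, so we may assume that $v'\ne\pm v$.

Let $A'$ and $B'$ be rearrangements of $A$ and $B$ in sufficiently narrow cones about $v$ and $v'$, respectively. Then $A\sqcup B'$ and $A'\sqcup B'$ are pointed, with poles $\ell_r$ and $v+v'$. The set $A'\sqcup B$ consists of $r-1$ pointed sets, and its cone does not contain $x^\perp$. So these three sets have the value $\lambda$, and (O1) gives $f(L)=\lambda$.

Finally, suppose that $x^\perp\subset\pos L$. Write $L=A\sqcup B$, where $A$ is the part of $L$ in a narrow simplicial cone with a vector of $x^\perp$ in its interior. Then $A$ is pointed, $B$ is a nonoverlapping union of pointed sets, and $x^\perp\not\subset\pos B$. The same construction applies, and now $A'\sqcup B$ is covered by the first case.
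\end{proof}

\section{$SL(n)$ contravariant ordinal valuations}

Let $n\ge3$, and let $Z$ be an $SL(n)$ contravariant ordinal valuation. Let $D$ be the set of vectors in $\R^n$ having both a positive and a negative coordinate. These are the nonzero vectors orthogonal to some vector in $(0,\infty)^n$.

Let $w\in(0,\infty)^k$ and $\xi=(\xi_1,\dots,\xi_k)\in D^k$. Choose $x\ne o$ and matrices $M_j$ with
\[
\det M_j=n!\,w_j,\qquad M_j\xi_j=x.
\]
The simplices $T_j=M_jT^n$ are pointed, and by Lemma \ref{group}(ii) they can be chosen nonoverlapping. Put
\[
N_w(\xi)=h_{Z(T_1\sqcup\dots\sqcup T_k)}(x).
\]
By contravariance and Proposition \ref{rearr}, this does not depend on the choices. The function $N_w$ is positively homogeneous. Note that $|T_j|=w_j$ and $x\cdot u_{T_j}=\mathbf 1\cdot\xi_j$.

Call a pair of vectors \emph{good} if they are linearly independent and both are orthogonal to one vector in $(0,\infty)^n$. This is an open condition.

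\begin{lem}\label{sub}
If all pairs $(\xi_j,\eta_j)$ are good, then $N_w(\xi+\eta)\le N_w(\xi)+N_w(\eta)$.
\end{lem}

\begin{proof}
Since $n\ge3$, we can choose $M_j$ with $\det M_j=n!\,w_j$, $M_j\xi_j=e_1$ and $M_j\eta_j=e_2$. There is $\ell_j\perp e_1,e_2$ that is positive on $M_jT^n\setminus\{o\}$. Take distinct unit vectors $v_j$ in the span of $e_1,e_2$. The maps $y\mapsto y+s(\ell_j\cdot y)v_j$ lie in $SL(n)$ and fix $e_1$ and $e_2$. For large $s$ they make the simplices nonoverlapping. If $K$ is the union of the moved simplices, the claim reads $h_{ZK}(e_1+e_2)\le h_{ZK}(e_1)+h_{ZK}(e_2)$.
\end{proof}

\begin{lem}\label{sums}
For fixed $w$, the value $N_w(\xi)$ depends only on the numbers $\mathbf 1\cdot\xi_j$.
\end{lem}

\begin{proof}
Let $H=\mathbf 1^\perp$. Call a vector \emph{special} if it is a nonzero multiple of $e_p+e_q-2e_r$ with distinct $p,q,r$. We first show that $N_w(\xi)=0$ if all $\xi_j$ are special.

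Consider one simplex $T=T_j$, with its vertices labeled so that $x=c(v_1+v_2-2v_3)$. Let $E$ be the affine plane through $v_1,v_2,v_3$. An affine map of $E$ with determinant $1$ extends to an element of $SL(n)$ fixing $v_4,\dots,v_n$. Translations of $E$ and shears along $x$ extend to elements of $G$.

The triangle $v_1v_2v_3$ has a median parallel to $x$, of length $l$ say. This median cuts it into two triangles of the same height $h$. By shears along $x$ and a translation, these can be assembled into an $l\times h$ rectangle.

Let $T'$ be the image of $T$ under the extension of a map of $E$ that halves lengths parallel to $x$ and doubles heights. The new triangle gives an $(l/2)\times2h$ rectangle, which is obtained from the first rectangle by one cut and translations. Joining all the planar pieces to $o,v_4,\dots,v_n$, we see that $T'$ is a rearrangement of $T$. With respect to the vertices of $T'$, the coordinate vector of $x$ is $2\xi_j$. Hence Proposition \ref{rearr} gives $N_w(\xi)=N_w(2\xi)=2N_w(\xi)$, and $N_w(\xi)=0$.

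The special vectors span $H$, so we may choose a basis of $H$ among them. Let $H_0$ be the dense open set of vectors in $H$ all of whose coordinates in this basis are nonzero. Any two independent vectors of $H$ form a good pair. Repeated use of Lemma \ref{sub} therefore gives $N_w=0$ on $H_0^k$.

Now let $\xi\in D^k$. For each $j$ there is $\eta_j\in H$ such that $(\xi_j,\eta_j)$ is good. This is clear if $\xi_j\in H$. Otherwise, choose $\ell\in(0,\infty)^n$ orthogonal to $\xi_j$, and a nonzero $\eta_j\in H\cap\ell^\perp$. Thus the set of $\eta\in H_0^k$ for which all pairs $(\xi_j,\eta_j)$ are good is nonempty and open in $H^k$. For such $\eta$, two applications of Lemma \ref{sub} give
\[
N_w(\xi+s\eta)=N_w(\xi)\qquad\text{for all }s\in\R.
\]

Choose a basis of $H^k$ from this set. Its members have the same property for all points near $\xi$. So $N_w$ is locally constant on $(\xi+H^k)\cap D^k$. This set is connected, since each factor is a hyperplane of dimension $n-1\ge2$ with a compact convex set removed.
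\end{proof}

We may now put
\[
N\Big(\sum_jw_j\delta_{t_j}\Big)=N_w(\xi),\qquad\text{where }\xi_j\in D\text{ and }\mathbf 1\cdot\xi_j=t_j.
\]
This defines a function on $\mathcal M(\R)$, because a simplex $T$ can be cut into two simplices with any volume ratio, both having the vector $u_T$.

The function $N$ satisfies \eqref{N1} by Lemma \ref{sub}, since any numbers $t,t'$ are the coordinate sums of a good pair. For $t=t'=0$, take a pair in $H$. Otherwise take a good pair $(p,q)$ with sums $1$ and $0$, and use $(tp+t'q,\ t'p-tq)$.

Suppose that $\nu_1+\nu_2=\nu_3+\nu_4$. There are measures $\kappa_i$, some of which may vanish, with
\begin{equation}\label{refine}
\nu_1=\kappa_1+\kappa_2,\quad\nu_2=\kappa_3+\kappa_4,\quad\nu_3=\kappa_1+\kappa_3,\quad\nu_4=\kappa_2+\kappa_4.
\end{equation}
Represent the atoms of all $\kappa_i$ by mutually nonoverlapping pointed simplices. This shows that the four values $N(\nu_i)$ obey the condition in the definition of an ordinal valuation. In particular, \eqref{N2} and (O1) hold for $N$. So does the hypothesis of Lemma \ref{zero}, because $\nu+\nu=\nu'+(2\nu-\nu')$.

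\begin{lem}\label{axis}
For all $K=T_1\sqcup\dots\sqcup T_k$ and all $x\in\R^n$,
\[
h_{ZK}(x)=N(\nu),\qquad\text{where }\nu=\sum_j|T_j|\,\delta_{x\cdot u_{T_j}}.
\]
\end{lem}

\begin{proof}
This is the definition of $N$ if $\pm x\notin\pos K$. Both sides are continuous in $x$, so in general we may assume that all $x\cdot u_{T_j}$ are nonzero. We fix $x$ and use induction on the number of simplices whose cone contains $x$ or $-x$. Let $A$ be such a simplex, and let $B$ be the union of all the other simplices. Choose $v\ne o$ with $v\cdot u_A=0$. Then $x$ and $v$ are independent.

For $t\ne0$ and $w>0$, every nonempty open cone $U$ contains, apart from its vertex $o$, a simplex $T$ with
\[
|T|=w,\qquad x\cdot u_T=t,\qquad v\cdot u_T=0.
\]
Indeed, we may take $U$ convex. Choose $z\in U$ independent of $x$ and $v$, and $u$ with $x\cdot u=t$ and $v\cdot u=z\cdot u=0$. The set $U\cap\{y:u\cdot y=1\}$ is nonempty, relatively open, convex and unbounded. So it contains bases of every size.

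Thus we can choose $A'$ inside $\pos A$, and $B'$ outside $\pos A$, that give the same measures as $A$ and $B$. We can require that their cones avoid $\pm x$, and that $v\cdot u_T=0$ for every simplex $T$ of $B'$.

Put $L=A\sqcup B'$. Then $\pm v\notin\pos L$, so $h_{ZL}(\pm v)=N(|L|\delta_0)=0$. For large $s$ we also have $\pm(x+sv)\notin\pos L$. Hence
\[
h_{ZL}(x)=h_{ZL}(x+sv)=N(\nu).
\]
If $B$ is empty, then $L=K$ and we are done. Otherwise, by induction, $A'\sqcup B'$ and $A'\sqcup B$ also have the value $N(\nu)$, and (O1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contra}]
Sufficiency is Proposition \ref{suff}. Lemmas \ref{rep}, \ref{zero} and \ref{axis} give \eqref{Pi}, condition (A), and the condition on $\alpha$.

Suppose that (B) fails at $t_0$. For small rational $\varepsilon>0$, \eqref{repr} gives
\[
N(\delta_0+\varepsilon\delta_{t_0})=N(\delta_0+2\varepsilon\delta_{t_0})=1,\qquad N(\delta_0)=0.
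\]
Since $2(\delta_0+\varepsilon\delta_{t_0})=\delta_0+(\delta_0+2\varepsilon\delta_{t_0})$, this contradicts (O1).
\end{proof}

\section{$SL(n)$ covariant ordinal valuations}

Let $n\ge3$, and let $Z$ be an $SL(n)$ covariant ordinal valuation. Now every simplex is pointed. For $w\in(0,\infty)^k$ and $\xi\in(\R^n\setminus\{o\})^k$, choose $x\ne o$ and nonoverlapping simplices $T_j=M_jT^n$ with
\[
\det M_j=n!\,w_j,\qquad M_j^tx=\xi_j.
\]
Thus $\xi_j$ lists the values of $x\cdot y$ at the vertices of the base of $T_j$. By Proposition \ref{rearr},
\[
N_w(\xi)=h_{Z(T_1\sqcup\dots\sqcup T_k)}(x)
\]
is well defined and positively homogeneous. We write $\|\cdot\|$ for the maximum norm.

\begin{lem}\label{lip}
The function $N_w$ extends continuously to $(\R^n)^k$, and
\begin{equation}\label{S}
N_w(\xi+\eta)\le N_w(\xi)+N_w(\eta)\qquad\text{if each }\eta_j\in\pm[0,\infty)^n.
\end{equation}
\end{lem}

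\begin{proof}
First let each $\eta_j\in\pm(0,\infty)^n$ be linearly independent of $\xi_j$. Choose $M_j$, with the required determinant, such that $M_j^te_1=\eta_j$ and $M_j^te_2=\xi_j$. Then $y_1\ne0$ on $T_j\setminus\{o\}$. The map $y\mapsto y+s_jy_1e_3$ preserves $y_1$ and $y_2$ and adds $s_j$ to $y_3/y_1$. Suitable $s_j$ therefore make the simplices nonoverlapping, and \eqref{S} follows from the subadditivity of support functions.

Let $\mathcal B=(\{1,2\}^n)^k$, and fix $\xi$ with all $\xi_j\ne o$. At most two vectors of $\{1,2\}^n$ are parallel to $\xi_j$, and the others span $\R^n$ affinely. So $\mathcal B$ contains a basis $\beta^1,\dots,\beta^{nk}$ of $(\R^n)^k$ in which no $\beta^r_j$ is parallel to $\xi_j$.

For almost every $\xi'=\xi+\sum_rc_r\beta^r$, the independence required above holds at each step when the terms $c_r\beta^r$ are added in turn. Hence
\[
|N_w(\xi')-N_w(\xi)|\le\sum_r|c_r|\max\{N_w(\beta^r),N_w(-\beta^r)\}\le C\|\xi'-\xi\|.
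\]
Since $\mathcal B$ is finite, $C$ can be chosen independently of $\xi$. Any two points can be compared through a nearby $\xi'$ that works for both. So $N_w$ is Lipschitz, and both assertions follow by continuity.
\end{proof}

For an integer $q\ge1$, let $w^{(q)}$ be the list obtained by replacing each $w_j$ by $q$ copies of $w_j/q$.

\begin{lem}\label{unif}
The functions $N_{w^{(q)}}$ are Lipschitz, with a constant independent of $q$.
\end{lem}

\begin{proof}
If $\xi_j$ has two equal coordinates, we can cut $T_j$ through the corresponding edge. This gives two simplices with the same $\xi_j$ and any volume ratio. As $n\ge3$, this applies to every vector in $X=\{1,2\}^n$. So for entries in $X$, the value $N_w(\xi)$ depends only on the measure $\sum_jw_j\delta_{\xi_j}\in\mathcal M(X)$. The argument with \eqref{refine} shows that the resulting function satisfies \eqref{N2}.

For $\eta\in X^{kq}$ and the weights $w^{(q)}$, this measure is the average of $q$ measures of the form $\sum_jw_j\delta_{\beta_j}$ with $\beta\in\mathcal B$. The same reasoning applies to $-X$. By Lemma \ref{mix},
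\[
N_{w^{(q)}}(\pm\eta)\le C:=\max\{N_w(\beta):\beta\in\mathcal B\cup-\mathcal B\}.
\]
By \eqref{S}, the bound extends to all $\eta\in[1,2]^{nkq}$. Every vector of norm at most $1$ is a difference of two such $\eta$. So \eqref{S} gives the Lipschitz constant $2C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{co}]
Sufficiency is Proposition \ref{suff}. For necessity, put
\[
N\Big(\sum_jw_j\delta_{t_j}\Big)=N_w(t_1\mathbf 1,\dots,t_k\mathbf 1).
\]
On measures with no atom at $0$, this is well defined by the cutting argument above. On these measures it also satisfies \eqref{N2} and the hypothesis of Lemma \ref{zero}, by \eqref{refine}. By Lemma \ref{lip}, it is well defined on all of $\mathcal M(\R)$ and satisfies \eqref{N2} and \eqref{N1} there. Let $\varphi,\alpha,a$ be given by Lemma \ref{rep}. Then (A) holds by Lemma \ref{zero}.

Let $K=T_1\sqcup\dots\sqcup T_k$, and let $c_j$ be the centroid of the base of $T_j$. Put
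\[
F(x)=\int\varphi(x\cdot y)\,d\sigma_K(y)+\sum_j\alpha(|T_j|)\,x\cdot c_j-a-(1-a)|K|.
\]
The edgewise subdivision \cite{EG} dissects each base into $q=m^{n-1}$ simplices of equal volume and of diameter $O(1/m)$. For $x\ne o$, let $\nu_m$ be the measure that puts the mass $|T_j|/q$ at $x\cdot c$ for the centroid $c$ of each piece of the $j$th base. By Lemma \ref{unif},
\[
h_{ZK}(x)=\lim_{m\to\infty}N(\nu_m).
\]

Since $\alpha(|T_j|/q)=\alpha(|T_j|)/q$, the $\alpha$-term of \eqref{repr} for $\nu_m$ equals that of $F(x)$. If $F(x)\le0$, then Jensen's inequality gives $N(\nu_m)\le1$ for all $m$, so $h_{ZK}(x)\le1$. If $h_{ZK}(x)<1$, then $N(\nu_m)\le1$ for large $m$, and lower semicontinuity and Fatou's lemma give $F(x)\le0$. Thus $h_{ZK}$ is the gauge of $\{F\le0\}$, whichever dissection is used.

Next we show that $\alpha=0$. Let $K$ be a simplex of volume $1$ on whose vertices $v_1,\dots,v_n$ the function $x\cdot y$ takes the values $s,0,\dots,0$. Choose $s>0$ so small that $h_{ZK}(x)<1$. Cut $K$ through the point $rv_1+(1-r)v_2$, where $0<r<1$, into simplices of volumes $r$ and $1-r$. The $\alpha$-term of $F(x)$ is
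\[
\frac sn\big(r\alpha(r)+(1+r)\alpha(1-r)\big)=-\frac sn\,\alpha(r).
\]
Since $F(x)\le0$ for every $r$, the function $\alpha$ is bounded below on $(0,1)$. Hence $\alpha=0$, and \eqref{Ga} follows.

Finally, suppose that (B$'$) fails at $t_0$. Choose nonoverlapping simplices $S,T,T'$ as follows. Let $|S|=1$, with $x\cdot y$ so small on $S$ that $\varphi(x\cdot y)<1/2$ there and $h_{ZS}(x)<1$. Let $T$ and $T'$ have volume $\varepsilon$ and vertex values $t_0,0,\dots,0$. Each of them contributes the finite amount
\[
\varepsilon(n-1)\int_0^1\varphi(rt_0)(1-r)^{n-2}\,dr
\]
to the integral in \eqref{Ga} for $\lambda=1$, and contributes $\infty$ for $\lambda<1$. So for small $\varepsilon$, the sets $S\sqcup T$, $S\sqcup T'$ and $S\sqcup T\sqcup T'$ all have the value $1$ at $x$, while $S$ does not. This contradicts (O1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{GL}]
For $a=0$ and $\alpha=0$, the $GL(n)$ equivariance of \eqref{Pi} and \eqref{Ga} is immediate. Conversely, in either case, equivariance under dilations shows that $N(w\delta_t)$ does not depend on $w$. So whether
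\[
w\varphi(t)+\alpha(w)t\le a+(1-a)w
\]
holds does not depend on $w>0$.

If $\varphi\equiv0$, then $\alpha=0$ and $Z\equiv\{o\}$, and we may take $a=0$. Otherwise convexity and (B) give a $t$ with $\varphi(t)=1$. The inequality holds at this $t$ for $w=1$, hence for all $w$. Taking $w=2$ gives $a=0$. Then $\alpha(w)t\le0$ for all $w>0$, so $\alpha=0$.

If $P$ is a polytope with $o$ in its interior, then $\sum_j|T_j|u_{T_j}=o$, because the surface area measure of $P$ has its centroid at $o$. So in \eqref{Pi} we may replace $\varphi$ by $\psi(t)=\varphi(t)-ct\ge0$, where $c$ is a subgradient of $\varphi$ at $0$. This gives $ZP=\Pi_\psi P$, and (B) says that $\psi:\R\to[0,\infty]$ is continuous. Conversely, every such $\psi$ belongs to $\Phi$ and satisfies (A) and (B).
\end{proof}

\end{document}
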